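\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\M}{\mathsf M}
\newcommand{\e}{\mathbf e}
\newcommand{\g}{\mathbf g}
\newcommand{\n}{\mathbf n}
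\newcommand{\dt}{\partial_t}
\newcommand{\dtre}{\partial_3}
\newcommand{\dth}{\partial_\theta}
\newcommand{\dvt}{\partial_\vartheta}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title[Nonlinear stability threshold for current-vortex sheets]
{Explosive instability and the nonlinear stability threshold for 3D incompressible current-vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study planar current-vortex sheets in ideal incompressible magneto-hydrodynamics over arbitrarily long times.
The strict Syrovatskii condition is known to give linear stability and local well-posedness. We prove that it does
not give nonlinear stability, and we determine the condition that does. A sheet satisfying it is Lyapunov stable in
the energy norm, under all doubly periodic perturbations, if and only if
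$\max_\pm|H^\pm\times[u]|\le|H^+\times H^-|$. This is the closure of Trakhinin's condition, which has so far served
as a technical assumption for a priori estimates. Whenever it fails, we construct classical solutions that leave the
planar sheet at the rate $1/|t|$ from $t=-\infty$, although the linearized flow is bounded. They are driven by an
explosive resonance between a surface wave of negative energy and two Alfv\'en waves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Eulerian description}

An ideal incompressible plasma of unit density is described by its velocity $u$, its magnetic field $H$ and its
total pressure $q$. They solve the equations of magneto-hydrodynamics (MHD)
\begin{equation}\label{mhd}
\begin{cases}
\dt u+(u\cdot\nabla)u-(H\cdot\nabla)H+\nabla q=0,\\
\dt H+(u\cdot\nabla)H-(H\cdot\nabla)u=0,\\
\Div u=\Div H=0.
\end{cases}
\end{equation}
A current-vortex sheet consists of two classical solutions $(u^\pm,H^\pm,q^\pm)$ of \eqref{mhd} in the regions
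$\Omega^\pm(t)=\{x_3\gtrless f(t,x')\}$, $x'=(x_1,x_2)$, coupled along the unknown front
$\Gamma(t)=\{x_3=f(t,x')\}$ by
\begin{equation}\label{jump}
\dt f=u^\pm\cdot N,\qquad H^\pm\cdot N=0,\qquad [q]=0\qquad\text{on }\Gamma(t).
\end{equation}
Here $N=(-\nabla'f,1)$, $\nabla'=(\partial_1,\partial_2)$ and $[q]=q^+-q^-$.

In the absence of a magnetic field, every jump of the velocity triggers the Kelvin--Helmholtz instability. The basic
question about \eqref{mhd}, \eqref{jump} is how strong the field has to be in order to stabilize the sheet. The
linear answer goes back to Syrovatskii \cite{Sy}. In three dimensions, the nonlinear theory \cite{CMST,SWZ,LX} has
dealt with short times. The purpose of this article is to answer the question for the nonlinear equations with no
restriction on time. The answer differs from the linear one.

\subsection{The reference domain $\Omega$}

As in \cite{CMST,SWZ}, the plasma lies between two walls and is periodic in $x'$. We allow an arbitrary period
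lattice $\Lambda\subset\R^2$, just as the linear theory allows arbitrary wave vectors. Thus
$\Omega=\T_\Lambda\times(-1,1)$ with $\T_\Lambda=\R^2/\Lambda$, and
\begin{equation}\label{wall}
u_3=H_3=0\qquad\text{on the walls.}
\end{equation}
We put $\Omega^\pm=\Omega\cap\{x_3\gtrless0\}$ and $\Gamma=\Omega\cap\{x_3=0\}$. The measure $\mathrm dx'$ on
$\T_\Lambda$ is normalized to have mass one. Vectors of $\R^2$ are identified with horizontal vectors of $\R^3$.

\subsection{An equivalent formulation in Els\"asser variables}

Let $Z_1=u+H$ and $Z_2=u-H$. For $\sigma\in\{1,2\}$ we write $\sigma'$ for the other index. Then
\eqref{mhd}--\eqref{wall} become
\begin{equation}\label{els}
\begin{cases}
\dt Z_\sigma+(Z_{\sigma'}\cdot\nabla)Z_\sigma+\nabla q=0,\quad \Div Z_\sigma=0&\text{in }\Omega^\pm(t),\\
Z^\pm_\sigma\cdot N=\dt f,\quad [q]=0&\text{on }\Gamma(t),\\
Z_{\sigma,3}=0&\text{on the walls.}
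\end{cases}
\end{equation}

\subsection{The main result}

\subsubsection{The linearized stability conditions}

A \emph{planar sheet} is a steady solution with $f=0$ and constant horizontal fields $\bar u^\pm,\bar H^\pm$. The
interior of the domain of linear stability found by Syrovatskii \cite{Sy} and Axford \cite{Ax} is given by
\begin{equation}\label{syro}
|\bar H^+\times[\bar u]|^2+|\bar H^-\times[\bar u]|^2<2\,|\bar H^+\times\bar H^-|^2 .
\end{equation}
Trakhinin \cite{Tr} introduced the stronger condition
\begin{equation}\label{trak}
\max\big(|\bar H^+\times[\bar u]|,\,|\bar H^-\times[\bar u]|\big)<|\bar H^+\times\bar H^-| .
\end{equation}
Either condition makes $\bar H^+,\bar H^-$ a basis of $\R^2$, and we write
\[
[\bar u]=\lambda^+\bar H^+-\lambda^-\bar H^-,\qquad \lambda_*:=\max(|\lambda^+|,|\lambda^-|).
\]
Then \eqref{syro} is the disc $(\lambda^+)^2+(\lambda^-)^2<2$, and \eqref{trak} is the inscribed square
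$\lambda_*<1$.

Linear estimates were obtained in the square in \cite{Tr} and in the disc in \cite{MTT}. Coulombel, Morando, Secchi
and Trebeschi \cite{CMST} proved short time a priori estimates for the nonlinear problem in the square. Sun, Wang and
Zhang \cite{SWZ} then proved local well-posedness in the whole disc, and Liu and Xin \cite{LX} extended this to
fronts that are not graphs. After these works, \eqref{trak} could be regarded as an artifact of the energy method.
Weakly nonlinear surface waves have been analyzed by Al\`i and Hunter \cite{AH} and by Pierre and Coulombel
\cite{PC}. Cai and Lei \cite{CL} have constructed global current-vortex sheets in two dimensions, as small localized
perturbations of a strong horizontal field. To our knowledge, the literature does not decide whether the sheets
\eqref{syro} are nonlinearly stable over long times.

\subsubsection{The main result}

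We measure the distance from a solution to a planar sheet by
\begin{align*}
\cD_0(t)&:=\sum_\pm\|u^\pm-\bar u^\pm,\,H^\pm-\bar H^\pm\|_{L^2(\Omega^\pm(t))}+\|f(t)\|_{L^2(\T_\Lambda)},\\
\cD_s(t)&:=\sum_\pm\|u^\pm-\bar u^\pm,\,H^\pm-\bar H^\pm\|_{H^s(\Omega^\pm(t))}+\|f(t)\|_{H^{s+1/2}(\T_\Lambda)},
\qquad s\ge3 .
\end{align*}
An \emph{$H^s$ solution} is a classical solution for which $\cD_s$ is locally bounded. The planar sheet is
\emph{stable on $\T_\Lambda$} if for each $\eta>0$ there is $\eps>0$ such that every classical solution on an
interval $[0,T]$, of any length, with $\cD_0(0)\le\eps$ satisfies $\cD_0(T)\le\eta$.

\begin{theorem}\label{main}
Consider a planar sheet satisfying \eqref{syro}.
\begin{enumerate}
\item[(i)] Assume $\lambda_*\le1$. There is a constant $C$, depending only on the sheet, such that for every lattice,
every classical solution of \eqref{mhd}--\eqref{wall}, and all times $t,t_0$ in its interval of existence,
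\[
\cD_0(t)\le C\,\cD_0(t_0)\quad\text{if }\lambda_*<1,\qquad
\cD_0(t)\le C\big(\cD_0(t_0)+\cD_0(t_0)^{1/2}\big)\quad\text{if }\lambda_*=1 .
\]
\item[(ii)] Assume $\lambda_*>1$, and let $s\ge5$ be an integer. For each lattice in a dense set of lattices, there
exist $T_0,C>0$ and an $H^s$ solution of \eqref{mhd}--\eqref{wall} on $(-\infty,-T_0]$ such that
\begin{equation}\label{ancient}
\frac1{C\,|t|}\le\|f(t)\|_{L^2(\T_\Lambda)}\le\cD_s(t)\le\frac C{|t|}\qquad\text{for all }t\le-T_0 .
\end{equation}
\end{enumerate}
In particular, the sheet is stable on every torus if and only if
\[
\max\big(|\bar H^+\times[\bar u]|,\,|\bar H^-\times[\bar u]|\big)\le|\bar H^+\times\bar H^-| .
\]
\end{theorem}

The instability in (ii) is from the strong norm to the weak one: data that are arbitrarily close to the sheet in
$H^s$ reach a fixed distance in $L^2$, and the solution stays regular in the meantime. The linearized equations give
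no sign of it, since their flow is bounded (Remark \ref{remlin}). As an example, take $[\bar u]$ parallel to
$\bar H^+$. The linear threshold is then $|[\bar u]|=\sqrt2\,|\bar H^+|$, and the nonlinear one is
$|[\bar u]|=|\bar H^+|$.

The next statement shows what happens when the torus is prescribed, for instance when $\Lambda=\Z^2$ as in
\cite{CMST}.

\begin{theorem}\label{fixed}
Fix any lattice $\Lambda$ and an integer $s\ge5$. Consider a planar sheet satisfying \eqref{syro} and $\lambda_*>1$.
\begin{enumerate}
\item[(i)] There is $c>0$ such that, for every small $\eps>0$, some $H^s$ solution on an interval $[0,T_\eps]$
satisfies
\[
\cD_s(0)\le\eps,\qquad \|\nabla'f(T_\eps)\|_{L^2(\T_\Lambda)}\ge c,\qquad \cD_0(T_\eps)\ge c\sqrt\eps .
\]
\item[(ii)] The sheet is a limit of planar sheets that admit a solution satisfying \eqref{ancient} on $\T_\Lambda$.
\end{enumerate}
Consequently, within \eqref{syro}, the interior of the set of sheets that are stable on $\T_\Lambda$ is exactly the
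set \eqref{trak}.
\end{theorem}

We do not claim that solutions are global in Theorem \ref{main} (i). In Theorem \ref{main} (ii) the lattices and the
solutions depend on $s$. On a prescribed torus we leave open whether $\cD_0$, like the slope of the front, reaches a
fixed size for \emph{every} sheet with $\lambda_*>1$.

\subsubsection{Strategy of the proof}

Theorem \ref{main} (i) is short. The symmetrizer of \cite{Tr,CMST}, frozen at the planar sheet, gives an exact
invariant of the nonlinear problem. This is an argument of energy--Casimir type \cite{HMRW}; see \cite{ITV} for
linear energy principles for current-vortex sheets.

For $\lambda_*>1$ the invariant is indefinite, and some surface waves have negative energy. Such waves on MHD
interfaces are known in the physics literature, mainly as a cause of dissipative instability \cite{Ry,Ru}. It is also
classical that a resonant triad of waves with energies of different signs can grow like $1/|t|$ at the level of the
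amplitude equations. This is called explosive instability, see \cite{CRS,Ca,CA} and Cherry's example \cite{Ch}. We
find such a triad, made of one surface wave and two Alfv\'en waves, and we turn it into an exact solution. To this
end we construct a formal series in $1/t$ and correct a high order truncation of it by integrating from $t=-\infty$.
This last scheme is familiar for differential equations \cite{KF}, and is close to Grenier's method \cite{Gr}.

Three difficulties arise. First, the Alfv\'en waves have arbitrary vertical profiles, and the operator that couples
them has essential spectrum. We obtain an isolated top singular value by taking the Alfv\'en wave vectors long and
almost orthogonal to the magnetic field. This uses the third dimension.

Second, surface waves are not dispersive. All harmonics of the surface wave are resonant, and they interact through a
nonlocal Burgers equation as in \cite{AH}. We choose a surface wave which is close to an Alfv\'en wave on both
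sides. The triad coupling is then of small size $\mu$ and the self-interaction is of size $\mu^2$, so the explosion
is faster than the steepening.

Third, the steepening still limits the regularity that we obtain for the profile, along one line of the front. The
order of approximation that we need is not small compared with this regularity, so the series has to be built with no
loss of derivatives. We work with functions that are conormal to the line, and we bend the coordinates so that the
line remains characteristic to all orders.

\section{Estimate in the energy norm}

We prove Theorem \ref{main} (i). After a Galilean transformation we may assume that
\begin{equation}\label{frame}
\bar u^\pm=\lambda^\pm\bar H^\pm,\qquad\text{that is,}\qquad
\bar Z_1^\pm=(\lambda^\pm+1)\bar H^\pm,\quad \bar Z_2^\pm=(\lambda^\pm-1)\bar H^\pm .
\end{equation}
Let $z_\sigma=Z_\sigma-\bar Z_\sigma$, and let $\|\cdot\|$ be the norm of $L^2(\Omega^\pm(t))$. The vector field
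$\dt+Z_{\sigma'}\cdot\nabla$ is divergence free and tangent to the front and to the walls. Hence \eqref{els} gives
\[
\frac{\mathrm d}{\mathrm dt}\|z_\sigma^\pm\|^2=\pm2\int q\,(\dt f+\bar Z^\pm_\sigma\cdot\nabla'f)\dd x',\qquad
\frac{\mathrm d}{\mathrm dt}\int_{\Omega^\pm(t)}\bar H^\pm\cdot z^\pm_\sigma\dd x
=\mp\int q\,\bar H^\pm\cdot\nabla'f\dd x',
\]
where $q$ is evaluated on the front. Since $(1-\lambda^\pm)\bar Z_1^\pm+(1+\lambda^\pm)\bar Z_2^\pm=0$, the
quantities
\[
\sum_\pm\Big((1-\lambda^\pm)\|z_1^\pm\|^2+(1+\lambda^\pm)\|z_2^\pm\|^2\Big)
\qquad\text{and}\qquad
\|z_1^\pm\|^2-\|z_2^\pm\|^2+4\int_{\Omega^\pm(t)}\bar H^\pm\cdot z_\sigma^\pm\dd x
\]
are constant in time, the second one for each sign and each $\sigma$. If $\lambda_*\le1$, the first invariant gives
$\|z^\pm_\sigma(t)\|\le C\cD_0(t_0)$ for every field whose weight is not zero. On each side this covers at least one
field $z_\sigma^\pm$. The second invariant, with this $\sigma$, gives
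$\|z^\pm_{\sigma'}(t)\|^2\le C(\cD_0(t_0)^2+\cD_0(t_0))$.

It remains to estimate the front, whose mean is conserved. The field $h^\pm=H^\pm-\bar H^\pm$ is divergence free and
$h^\pm\cdot N=\bar H^\pm\cdot\nabla'f$. Thus, for every function $\psi(x')$,
\[
\Big|\int f\,\bar H^\pm\cdot\nabla'\psi\dd x'\Big|=\Big|\int_{\Omega^\pm(t)}h^\pm\cdot\nabla'\psi\dd x\Big|
\le\sqrt2\,\|h^\pm\|\,\|\nabla'\psi\|_{L^2}.
\]
As $\bar H^\pm$ span $\R^2$, we get $|\int f\,\partial_i\psi|\le C(\|h^+\|+\|h^-\|)\|\nabla'\psi\|_{L^2}$ for $i=1,2$.
We take $\psi=\partial_i\Delta^{-1}(f-\int f)$ and sum over $i$. This gives
$\|f-\int f\|_{L^2}\le C(\|h^+\|+\|h^-\|)$ and completes the proof.

\section{The resonant triad}\label{sectriad}

From now on \eqref{syro} holds and $\lambda_*>1$. The reflection in $x_3$ exchanges $\lambda^+$ and $\lambda^-$, and
the symmetry $H^+\mapsto-H^+$ changes the sign of $\lambda^+$. We may therefore assume
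\[
\lambda^+>1,\qquad |\lambda^-|<1,\qquad \lambda^+-\lambda^-<2,
\]
where the last two inequalities follow from \eqref{syro}. In a given Galilean frame, let $\bar g$ be the symmetric
bilinear form on $\R^2$ with
\[
\bar g(m,m)=\tfrac12\sum_\pm(\bar Z_1^\pm\cdot m)(\bar Z_2^\pm\cdot m).
\]

\begin{lemma}\label{triad}
Let $\n$ be a horizontal unit vector orthogonal to $\bar H^-$. For every small $\nu>0$ there is a vector
$k\in\R^2$, with $\bar H^-\cdot k=1$, that has the following property. Let $R>0$ lie outside a countable set, and put
\[
k_1=-\tfrac\nu2k+R\,\n,\qquad k_2=k-k_1,\qquad \kappa_1=\nu,\qquad\kappa_2=2+\nu,\qquad\mu=\sqrt{\kappa_1\kappa_2}.
\]
Then, in a suitable Galilean frame,
\begin{gather}
\bar Z_\sigma^-\cdot k=-\kappa_\sigma,\qquad \bar Z^-_{\sigma'}\cdot k_\sigma=0,\qquad
(\bar Z_1^+\cdot k)(\bar Z_2^+\cdot k)=-\mu^2,\label{res}\\
\bar g(k,k_1)\ne0,\qquad \bar Z_\sigma^+\cdot m\neq0\ \text{ and }\ \bar g(m,m)\ne0\quad
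\text{for all }m\in(\Z k+\Z k_1)\setminus\Z k .\label{nonres}
\end{gather}
The number $\gamma:=\frac12(\bar u^++\bar u^-)\cdot k$ does not depend on $R$. As $\nu\to0$, the vector $k$ has a
nonzero limit and $\gamma$ has a positive limit.
\end{lemma}

\begin{proof}
We start in the frame \eqref{frame}. Let $\omega=1+\lambda^-+\nu$. For $\nu=0$ the equation
\[
\big((\lambda^++1)h-\omega\big)\big((\lambda^+-1)h-\omega\big)=-\nu(2+\nu)
\]
has the simple root $h_0=(1+\lambda^-)/(\lambda^+-1)>1$. For small $\nu$ let $h$ be the nearby root, and define $k$ by
$\bar H^+\cdot k=h$, $\bar H^-\cdot k=1$. The number $\omega_1=\bar Z_2^-\cdot k_1=(1-\lambda^-)\nu/2$ does not depend
on $R$, and $\omega-\omega_1=(1+\lambda^-)(1+\nu/2)=\bar Z_1^-\cdot k_2$. The vectors $k,k_1$ are independent. We pass
to the frame moving with the velocity $\mathbf c$ defined by $\mathbf c\cdot k=\omega$ and
$\mathbf c\cdot k_1=\omega_1$. This gives \eqref{res}, and $\gamma\to(h_0-1)/2$.

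In the new frame, $\bar Z_\sigma^\pm\cdot k$ and $\bar Z^-_\sigma\cdot k_1$ are independent of $R$. The numbers
$\bar Z_1^+\cdot k_1$ and $\bar Z_2^+\cdot k_1$ are affine in $R$, with the nonzero slopes
$(\lambda^+\pm1)\bar H^+\cdot\n$. Hence $\bar g(k_1,k_1)$ has degree exactly two in $R$. Also $\bar g(k,k_1)$ is affine
with slope
\[
\tfrac14\,(\bar H^+\cdot\n)\big((\lambda^++1)\bar Z_2^+\cdot k+(\lambda^+-1)\bar Z_1^+\cdot k\big).
\]
This is not zero for small $\nu$, because $\bar Z_2^+\cdot k\to0$ and $\bar Z_1^+\cdot k\to2h_0$. Each of the
countably many quantities in \eqref{nonres} is thus a nonconstant polynomial in $R$.
\end{proof}

We use this frame in what follows. Note that $\bar g(k,k)=0$, and that
\[
\delta:=\mu/\gamma\longrightarrow0\qquad\text{as }\nu\to0 .
\]

To reach all lattices we introduce two more parameters. The walls are moved to $x_3=\pm d$, with $d\ge1$. Moreover,
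for a $2\times2$ matrix $B$ with $|B-I|\le1/R$, we replace $\bar u^\pm,\bar H^\pm$ by $B\bar u^\pm,B\bar H^\pm$, and
$k,k_\sigma$ by $B^{-T}k,B^{-T}k_\sigma$, keeping the same letters. This changes neither $\gamma$ nor any of the
numbers in \eqref{res}, \eqref{nonres}. All functions will be $2\pi$-periodic in the coordinates
\[
\theta=k\cdot x',\qquad\vartheta=k_1\cdot x' .
\]
The instability statements of both theorems will follow by scaling from the next result.

\begin{proposition}\label{key}
Let $s\ge5$ be an integer. One can choose $\nu$, $R$, $T_0$ and $C$ such that, for all $d\ge1$ and
$|B-I|\le1/R$, there is an $H^s$ solution on $(-\infty,-T_0]$ with
\[
\cD_s(t)\le\frac C{|t|},\qquad
\min\Big(\|f(t)\|_{L^2},\ \|\nabla'f(t)\|_{L^2},\ \|H^--\bar H^-\|_{L^2(\Omega^-(t))}\Big)\ge\frac1{C|t|}.
\]
\end{proposition}

Throughout its proof, \emph{all bounds are uniform in $d$ and $B$}. We first choose $\nu$ small and then $R$ large,
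so we shall check that the smallness required of $\delta$ does not depend on $R$.

\section{Reduction to a fixed domain}

\subsection{Notation and standard estimates}

We write $\|\cdot\|_r$ for the $H^r$ norm on $\Omega^\pm$, on $\Gamma$ or on the circle; on $\Omega^\pm$ the index $r$
is an integer. Let $\QQ$ be the orthogonal projection of $L^2(\Omega^\pm)^3$ onto gradients of periodic functions,
and let $\PP=I-\QQ$. Fields in the range of $\PP$ are called \emph{solenoidal}. They are divergence free and tangent
to $\partial\Omega^\pm$. We use the div-curl regularity estimate
\begin{equation}\label{divcurl}
\|v\|_r\le C\big(\|\Div v\|_{r-1}+\|\curl v\|_{r-1}+\|v_3\|_{H^{r-1/2}(\partial\Omega^\pm)}+\|v\|_0\big),
\qquad r\ge1,
\end{equation}
and its version for a pair $v^\pm$, in which the jump $[v]$ replaces $v_3$ on $\Gamma$. These estimates are local, so
they are uniform in $d\ge1$. For $r\ge3$ they imply
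\begin{equation}\label{bilin}
\|\PP(g\nabla h)\|_r\le C\|g\|_r\|h\|_r,\qquad \|\QQ(w\cdot\nabla y)\|_r\le C\|w\|_r\|y\|_r,
\end{equation}
if $y$ is solenoidal and $w$ is tangent to $\partial\Omega^\pm$. Indeed, the first field has curl
$\nabla g\times\nabla h$. The second has divergence $\partial_iw_j\,\partial_jy_i$ and zero normal trace. In
\eqref{bilin} one may also measure $h$ and $w$ in $W^{r,\infty}$, and a constant $w$ contributes nothing.

Let
\[
\rho=e^{i\theta}-1,\qquad \chi=\tanh(|x_3|)\tanh(d-|x_3|).
\]
If $\varpi$ is one of the weights $\rho,\chi,x_3$, and $g$ vanishes where $\varpi$ does, then
\begin{equation}\label{weight}
\|gh\|_r\le C\|g\|_r\big(\|h\|_{r-1}+\|\varpi h\|_r\big),\qquad r\ge3 .
\end{equation}
This follows from $|g|\le C\|g\|_r|\varpi|$ and from the commutator estimate
\begin{equation}\label{comm}
\|[D^r,g]h\|_0\le C\|g\|_r\|h\|_{r-1}.
\end{equation}
Here $D^r$ is any derivative of order at most $r$ on $\Omega^\pm$, or $\langle D\rangle^r$ on a torus \cite{KP}.

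\subsection{The change of variables}

Let $\e$ be the horizontal vector with $\e\cdot\nabla=\dth$. Let $G(t,\vartheta)$ be a smooth function, to be chosen
in Section \ref{secseries}. The map $x'\mapsto x'+G\e$ preserves area. We describe the front by
$F(t,x')=f(t,x'+G\e)$, so that $\dt$ and $\nabla'$ become
\[
\dt^G=\dt-(\dt G)\dth,\qquad\nabla^G=\nabla'-(\nabla'G)\dth .
\]
Only $\g=(\dt G,\dvt G)$ will enter the equations. We measure it in $C^{s+2}$; its second component has zero mean.

Fix an even function $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Lannes' lifting
$\mathcal E=\chi_0(x_3\langle D'\rangle)$ maps $H^{r-1/2}(\Gamma)$ to $H^r(\Omega)$, see \cite{La,CMST}. Likewise
$x_3\mathcal E$ maps $H^{r-3/2}(\Gamma)$ to $H^r(\Omega)$. We set
\[
\Psi=x+G\e+(\mathcal EF)\,e_3-x_3\,\mathcal E\nabla^GF,\qquad
A=(D\Psi)^{-1},\qquad J=\det D\Psi,\qquad\M=JAA^T .
\]
For small $F$ and $\g$, the map $\Psi$ is a diffeomorphism from $\Omega^\pm$ onto $\Omega^\pm(t)$. Its last term makes
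$\dtre\Psi=N=\partial_1\Psi\times\partial_2\Psi$ on $\Gamma$. Therefore $\M$ is continuous across $\Gamma$ and
\begin{equation}\label{normal}
\M e_3=e_3\qquad\text{on $\Gamma$ and on the walls.}
\end{equation}

Our unknown is $U=(F,\dot F,y)$, where $y=(y_\sigma^\pm)$. It lies in the space $\cX^s$ defined by
\[
F\in H^{s+1/2}(\Gamma),\quad\dot F\in H^{s-1/2}(\Gamma),\quad\textstyle\int F=\int\dot F=0,\qquad
y^\pm_\sigma\in H^s(\Omega^\pm)\ \text{solenoidal}.
\]
The function $\dot F$ stands for $\dt^GF$. We recover the fields by $Z_\sigma\circ\Psi=\bar Z_\sigma+z_\sigma$, where
$z_\sigma=A^T(y_\sigma+\nabla p_\sigma)$ and
\begin{equation}\label{neumann}
\Div\M(y_\sigma+\nabla p_\sigma)=0\ \text{ in }\Omega^\pm,\qquad
\dtre p_\sigma=\dot F+\bar Z_\sigma\cdot\nabla^GF\ \text{ on }\Gamma,\qquad\dtre p_\sigma=0\ \text{ on the walls.}
\end{equation}
By Piola's identity and \eqref{normal}, these conditions say that $Z_\sigma$ is divergence free and has the normal
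traces required in \eqref{els}. We also set
\[
w_\sigma=A(\bar Z_\sigma+z_\sigma-\dt\Psi).
\]
Here $\dt\Psi$ is computed from $\dt F=\dot F+\dt G\,\dth F$ and
$\dt\nabla^GF=\nabla^G\dot F+\dt G\,\dth\nabla^GF$. The field $w_\sigma$ is tangent to $\partial\Omega^\pm$. For
$U=0$ it equals
\[
w_\sigma^0=\bar Z_\sigma-(\dt G+\bar Z_\sigma\cdot\nabla'G)\,\e .
\]

\subsection{The elliptic problem for the total pressure}

Writing $Z_\sigma$ for $\bar Z_\sigma+z_\sigma$ on $\Gamma$, we define
\[
\mathbf m=JA\,(z_2\cdot A^T\nabla)z_1,\qquad
\cP^\pm=(Z_1^\pm+Z_2^\pm)\cdot\nabla^G\dot F+\sum_{i,j\le2}Z^\pm_{1,i}Z^\pm_{2,j}\,\partial^G_i\partial_j^GF .
\]
Let $U$ depend on time, with $\dot F=\dt^GF$, and consider the Eulerian field
$\mathbf A_\sigma=\dt Z_\sigma+(Z_{\sigma'}\cdot\nabla)Z_\sigma$. It is tangent to the walls and satisfies
\begin{equation}\label{accel}
J\,(\Div\mathbf A_\sigma)\circ\Psi=J\,(\partial_iZ_{1,j}\,\partial_jZ_{2,i})\circ\Psi=\Div\mathbf m,\qquad
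\mathbf A^\pm_\sigma\cdot N=\dt^G\dot F+\cP^\pm .
\end{equation}
The second identity is obtained by applying $\dt+Z_{\sigma'}\cdot\nabla$ to $Z_\sigma\cdot N=\dt f$. Every state $U$
lies on such a curve with $\dt^G\dot F=0$, namely $(F+t\dot F,\dot F,y)$ with $G$ frozen. The divergence theorem
then gives, for all $U$,
\begin{equation}\label{compat}
\int_\Gamma\mathbf m_3^\pm\dd x'=\int_\Gamma\cP^\pm\dd x' .
\end{equation}
We define the pressure $Q$ by
\begin{equation}\label{press}
\Div(\M\nabla Q+\mathbf m)=0\ \text{ in }\Omega^\pm,\qquad [Q]=0,\ \ [\dtre Q]=-[\cP]\ \text{ on }\Gamma,\qquad
\dtre Q=0\ \text{ on the walls,}
\end{equation}
with $\int_\Gamma Q=0$. The compatibility condition holds by \eqref{compat}. Finally, we put
\[
\cR=-\tfrac12(\dtre Q^++\dtre Q^-)|_\Gamma .
\]

\begin{lemma}\label{analytic}
Let $s\ge4$. Near the origin, $z_\sigma\in H^s$, $w_\sigma-w^0_\sigma\in H^s$ and $\cR\in H^{s-1/2}$ are analytic
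functions of $U\in\cX^s$ and $\g$. They vanish for $U=0$, and $\cR$ has no linear term.
\end{lemma}

\begin{proof}
When $\M=I$, the variational formulations of \eqref{neumann} and \eqref{press} bound the gradients in $L^2$. The
bounds are uniform in $d$, since the sources are in divergence form and the total flux data on $\Gamma$ have zero
mean. Higher norms follow from \eqref{divcurl}. In general $\M-I$ is a small multiplier on $H^{s-1}$ and $H^s$, and it
depends analytically on $(F,\g)$. A Neumann series shows that $\nabla p_\sigma\in H^s$ and $\nabla Q^\pm\in H^{s-1}$
are analytic. This proves the claims on $z_\sigma$ and $w_\sigma$.

For $\cR$ we must gain one derivative. By \eqref{accel}, $\Div\mathbf m\in H^{s-1}$. Let $\zeta(x_3)$ be a cut-off
function supported in $(-1,1)$ and equal to $1$ near $0$. Then $\Div\M\nabla(x_3\zeta Q^\pm)\in H^{s-1}$. The Dirichlet
problem in $\{0<\pm x_3<1\}$ gives $x_3\zeta Q^\pm\in H^{s+1}$.

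Let $\check Q$, $\check\M$ and $\check{\mathbf m}$ be the reflections to $x_3>0$ of the function $Q^-$, the tensor
$\M^-$ and the vector field $\mathbf m^-$. By \eqref{normal}, $\check\M-\M$ vanishes on $\Gamma$. The difference
$Q^+-\check Q$ vanishes on $\Gamma$ as well, and
\[
\Div\M\nabla(Q^+-\check Q)=\Div(\check{\mathbf m}-\mathbf m)+\Div\big((\check\M-\M)\nabla\check Q\big).
\]
By \eqref{weight} with $\varpi=x_3$, the right-hand side is in $H^{s-1}$ near $\Gamma$. A second cut-off and the
Dirichlet problem give $Q^+-\check Q\in H^{s+1}$ near $\Gamma$. Hence
$\cR=-\frac12\dtre(Q^+-\check Q)|_\Gamma\in H^{s-1/2}$. Each step is analytic in $(U,\g)$. The linear term of $Q$ is
even in $x_3$, so it does not contribute to $\cR$.
\end{proof}

\subsection{The reduced system}

As in \cite{SWZ}, we couple a wave equation for the front with transport equations in the interior:
\begin{subequations}\label{red}
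\begin{gather}
\dt^GF=\dot F,\label{reda}\\
\dt^G\dot F+\tfrac12(\cP^++\cP^-)=\cR,\label{redb}\\
\dt y_\sigma+\PP(\curl y_\sigma\times w_{\sigma'})=\PP(z_{\sigma,i}\nabla z_{\sigma',i}).\label{redc}
\end{gather}
\end{subequations}
By \eqref{compat} and \eqref{press}, $\int_\Gamma\dtre Q^\pm=-\int_\Gamma\cP^\pm$. So the mean of \eqref{redb} holds
automatically, and it suffices to solve \eqref{redb} modulo constants. We note that
\begin{equation}\label{transport}
\PP(\curl y\times w)=w\cdot\nabla y-\QQ(w\cdot\nabla y)+\PP(y_i\nabla w_i),
\end{equation}
where the last two terms are of order zero by \eqref{bilin}.

\begin{lemma}\label{equiv}
A small solution $U\in C(\cX^s)\cap C^1(\cX^{s-1})$ of \eqref{red}, $s\ge5$, defines an $H^s$ solution of
\eqref{els}, with $q\circ\Psi=Q$.
\end{lemma}

\begin{proof}
Regard $Z_\sigma-\bar Z_\sigma$ as a one-form. Its derivative $\dt+\mathrm{Lie}_{Z_{\sigma'}}$ is
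$\mathbf A_\sigma+(Z_\sigma-\bar Z_\sigma)_i\nabla Z_{\sigma',i}$. Its pull-back by $\Psi$ is
$y_\sigma+\nabla p_\sigma$, and the pull-back of the derivative is
$(\dt+\mathrm{Lie}_{w_{\sigma'}})(y_\sigma+\nabla p_\sigma)$. By Cartan's formula, this equals
$\dt y_\sigma+\curl y_\sigma\times w_{\sigma'}$ up to a gradient. Thus \eqref{redc} says that $\mathbf A_\sigma$ is a
gradient in $\Omega^\pm(t)$. From \eqref{redb} and \eqref{press} we get $-\dtre Q^\pm=\dt^G\dot F+\cP^\pm$ on $\Gamma$.
By \eqref{accel} and \eqref{normal}, the gradient $\mathbf A_\sigma+\nabla q$ is divergence free and has zero normal
trace. It therefore vanishes.
\end{proof}

\begin{remark}\label{remlin}
For $G=0$, the linearization of \eqref{red} is
\[
\dt^2F+(\bar u^++\bar u^-)\cdot\nabla'\dt F+\bar g(\nabla',\nabla')F=0,\qquad
\dt y_\sigma+\bar Z_{\sigma'}\cdot\nabla y_\sigma=0 .
\]
With $h^\pm=\bar H^\pm\cdot m$, condition \eqref{syro} gives
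\begin{equation}\label{hyp}
\big(\tfrac12(\bar u^++\bar u^-)\cdot m\big)^2-\bar g(m,m)
=\tfrac12\big((h^+)^2+(h^-)^2\big)-\tfrac14(\lambda^+h^+-\lambda^-h^-)^2\ge c|m|^2 .
\end{equation}
Hence the linearized flow is a bounded group on every $\cX^s$.
\end{remark}

System \eqref{red} is reversible. Let
\[
\cS U=\big(F,\,-\dot F,\,(y_{\sigma,1},y_{\sigma,2},-y_{\sigma,3})\big)(-x',x_3).
\]
All the above constructions commute with the substitution
\begin{equation}\label{rev}
\big(U(t),\,G(t,\vartheta)\big)\longmapsto\big(\cS U(-t),\,-G(-t,-\vartheta)\big).
\end{equation}

Finally, we insert \eqref{reda} in \eqref{redb} and isolate the second derivative in $\theta$. This gives
\begin{equation}\label{wave}
E\,\dth^2F+\mathcal W=\cR,\qquad
E:=\tfrac12\sum_\pm\prod_{\sigma=1,2}\big(Z^\pm_\sigma\cdot(k-k_1\dvt G)-\dt G\big).
\end{equation}
Each term of $\mathcal W$ contains at most one $\theta$-derivative of $F$. Each also contains a $t$- or
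$\vartheta$-derivative of $F$, or a second derivative of $G$. The coefficients are polynomials in the traces of
$z_\sigma^\pm$ and in the derivatives of $G$. At the origin $E=\bar g(k,k)=0$.

\subsection{The functional framework}

We use the commuting vector fields $X=\rho\,\dth$ and $Y=\chi\,\dtre$, with $Y=0$ on $\Gamma$, and the norms
\[
\|h\|_{r,l}=\sum_{i+j\le l}\|X^iY^jh\|_r .
\]
Let $\cA^r$ be the space of functions that are trigonometric polynomials in $\vartheta$ and have
$\|h\|_{r,l}<\infty$ for every $l$. It is an algebra for $r\ge2$. A family is bounded in $\cA^r$ if the degrees and
each of these norms are bounded.

A bounded multilinear map $\cK$ between Sobolev spaces is called \emph{tame} if, for $\cZ=X^iY^j$ of order $l\ge1$,
\begin{equation}\label{tame}
\|\cZ\cK(h_1,\dots,h_n)\|\le C\sum_p\|\cZ h_p\|\prod_{p'\ne p}\|h_{p'}\|+C_l\prod_p\|h_p\|_{\cdot,\,l-1},
\end{equation}
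with $C$ independent of $l$. The following lemma is proved in Section \ref{sectech}.

\begin{lemma}\label{conormal}
\textup{(i)} The maps \eqref{bilin} and all Taylor coefficients of the maps in Lemma \ref{analytic} are tame. They
preserve the corresponding spaces $\cA^r$.

\textup{(ii)} Let $g,h\in\cA^r$, $r\ge3$. If $g=0$ for $\theta=0$, then $g\,\dth h\in\cA^r$. If $g=0$ on
$\partial\Omega^\pm$, then $g\,\dtre h\in\cA^r$.
\end{lemma}

\section{The resonant system}

In this section and the next one, $s\ge5$ is fixed and $r=s-\frac12$.

\subsection{The quadratic terms}

By Lemma \ref{triad}, the steady linear equations $\bar g(\nabla',\nabla')F=0$ and
$\bar Z_{\sigma'}\cdot\nabla y_\sigma=0$ hold exactly when the horizontal wave vectors lie in
\[
\Z k\ \text{ for }F,\qquad \Z k_\sigma\ \text{ for }y_\sigma^-,\qquad\{0\}\ \text{ for }y_\sigma^+ .
\]
We call these Fourier components \emph{resonant}, both in the unknowns and in the equations \eqref{wave},
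\eqref{redc}. For $F$ the resonant part is the mean $\langle F\rangle$ in $\vartheta$. The components of $y$ with wave
vector $0$ are called \emph{shears}.

Let $\cY_\sigma$ be the space of real solenoidal fields in $L^2(\Omega^-)$ with wave vectors in
$\Z k_\sigma\setminus\{0\}$. The components with wave vectors $\pm nk_\sigma$ form the $n$th harmonic. We describe a
resonant state without shear by a function $\varphi(\theta)$ of zero mean and by $a\in\cY_1$, $b\in\cY_2$:
\begin{equation}\label{scale}
\dth F=\frac\varphi\mu,\qquad y_1^-=\frac{2\sqrt{\gamma\kappa_1}}\mu\,a,\qquad
y_2^-=\frac{2\sqrt{\gamma\kappa_2}}\mu\,b,\qquad y_\sigma^+=0 .
\end{equation}
This normalization is possible because $\gamma,\kappa_1,\kappa_2$ have the same sign, which is the reason why the
triad is explosive.

Let $\Phi[\varphi]$ be the harmonic function of zero mean in $\Omega^-$ with $\dtre\Phi=\varphi$ on $\Gamma$ and
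$\dtre\Phi=0$ on the wall. We set
\[
\cT\varphi=k\cdot\nabla\Phi[\varphi]|_\Gamma,\qquad\text{so that}\qquad
\cT\cos\theta=-\alpha\sin\theta,\quad\alpha:=|k|\coth(|k|d).
\]
The operator $\cT$ exchanges even and odd functions. We define $T[\varphi]:\cY_2\to\cY_1$, and a function $\cJ(a,b)$ of
$\theta$ with zero mean, by
\begin{equation}\label{tril}
\big(T[\varphi]b,a\big)_{L^2}=\int_\Gamma\cJ(a,b)\,\Phi[\varphi]\dd x'
=\int_{\Omega^-}\nabla^2\Phi[\varphi]\,a\cdot b\dd x\qquad\text{for all }\varphi,a,b .
\end{equation}
Since $k=k_1+k_2$, this form only couples harmonics of the same order in $\varphi$, $a$ and $b$. We use the notation
$\Pi_1$, $\Pi_{\le1}$, $\Pi_{\ge2}$ for the projections on harmonics in $\theta$.

\begin{lemma}\label{quad}
Let $U$ be given by \eqref{scale} with $\dot F=0$. Let $\dt G=c$ be constant and $\dvt G$ arbitrary. In the Taylor
expansion with respect to $(U,\g)$, the following holds.
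\begin{enumerate}
\item[(i)] The linear term of $\langle E\rangle$ is $2\gamma(\delta\,\cT\varphi-c)$.
\item[(ii)] The quadratic term of $\langle\cR\rangle$ is
$\frac{2\gamma}\mu\big(\cJ(a,b)-\delta K(\varphi,\varphi)\big)$, up to a constant. The symmetric bilinear map $K$
depends only on $|k|$ and $d$. It is tame on $H^{r-1}$ and on $H^r$, and it commutes with $\theta\mapsto-\theta$.
\item[(iii)] The quadratic terms of \eqref{redc} have no shear component. Their resonant part contributes
$T[\varphi]b$ to $\dt a$, and $T[\varphi]^*a+c\,\dth b$ to $\dt b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Phi^-=\Phi[\dth F]$ and $\Phi^+(x)=-\Phi^-(x',-x_3)$. By \eqref{neumann}, the linear term of $z_\sigma^\pm$ is
$y^\pm_\sigma+(\bar Z^\pm_\sigma\cdot k)\nabla\Phi^\pm$. Recall that
$(\bar Z_1^\pm\cdot k)(\bar Z_2^\pm\cdot k)=\mp\mu^2$, and note that $\langle y\rangle=0$. The linear term of
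$\langle E\rangle$ is thus $\mu^2k\cdot\nabla(\Phi^--\Phi^+)-2\gamma c$, which is (i).

The function $\cR$ does not depend on $\dt G$. A product of $F$ with $y$ or with $\dvt G$ has zero mean in
$\vartheta$. When $F=0$, $\cR$ is bilinear in $(y_1,y_2)$. So only the pairs $(F,F)$ and $(y_1^-,y_2^-)$ contribute to
(ii).

If $y=0$ and $G=0$, then $z^\pm_\sigma=(\bar Z^\pm_\sigma\cdot k)\,\mathsf z^\pm$ exactly, where $\mathsf z^\pm$ depends
only on $F$. Hence $\cP^\pm$ and $\mathbf m^\pm$ are $\mp\mu^2$ times quantities that depend only on $F$. It follows that
$\cR=\mu^2\cR_0(F)$, where $\cR_0$ is the function $\cR$ for the values
$\bar Z^-_\sigma\cdot k=\bar Z^+_1\cdot k=-\bar Z^+_2\cdot k=1$. We define $-2K(\varphi,\varphi)$ as the quadratic term of
$\cR_0(\dth^{-1}\varphi)$. The properties of $K$ follow from \eqref{rev} and from Lemmas \ref{analytic} and
\ref{conormal}. We apply these lemmas on the square torus determined by $k$, so the bounds do not depend on $R$.

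The contribution of $(y_1^-,y_2^-)$ is $-\dtre Q|_\Gamma$. Here $Q$ is harmonic in $\Omega^+$, it solves
$-\Delta Q=\Div(y_2^-\cdot\nabla y_1^-)$ in $\Omega^-$, and $[Q]=[\dtre Q]=0$. Let $\psi(\theta)$ have zero mean. We apply
Green's formula with $\Phi[\psi]$ in $\Omega^-$ and with its odd reflection in $\Omega^+$. The sum is
\[
-2\int_\Gamma\dtre Q\,\Phi[\psi]\dd x'=\int_{\Omega^-}\Div(y_2^-\cdot\nabla y_1^-)\,\Phi[\psi]\dd x
=\int_{\Omega^-}\nabla^2\Phi[\psi]\,y_1^-\cdot y_2^-\dd x .
\]
The contribution is therefore $\frac12\cJ(y_1^-,y_2^-)=\frac{2\gamma}\mu\cJ(a,b)$.

We turn to (iii). The linear term of $w^-_{\sigma'}$ is the sum of $-c\,\e$, of
$-(\bar Z^-_{\sigma'}\cdot k_1)(\dvt G)\,\e$, and of terms with nonzero wave vectors in $\Z k\cup\Z k_{\sigma'}$. The
second term vanishes for $\sigma=1$. For $\sigma=2$ it has nonzero wave vectors in $\Z k_{\sigma'}$. So only $-c\,\e$
gives a resonant term on the left of \eqref{redc}, namely $-c\,\dth y_\sigma$; and $\dth a=0$. On the right of
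\eqref{redc}, the product of the two potential parts is a multiple of $\nabla|\nabla\Phi^\pm|^2$, which $\PP$ removes.
Among the other products, only
\[
-\kappa_\sigma\PP(\partial_i\Phi^-\,\nabla y^-_{\sigma',i})=\kappa_\sigma\PP(\nabla^2\Phi^-\,y^-_{\sigma'})
\]
has wave vectors in $\Z k_\sigma$, and they are not zero. Now (iii) follows from \eqref{scale}.
\end{proof}

The resonant system for $c=0$ is thus
\begin{equation}\label{ressys}
\dt\varphi+\delta\,\mathcal N(\varphi)=\cJ(a,b),\qquad\dt a=T[\varphi]b,\qquad\dt b=T[\varphi]^*a,
\end{equation}
where $\mathcal N(\varphi)=\cT\varphi\,\dth\varphi+K(\varphi,\varphi)$ and the first equation is taken modulo constants.
We look for a solution $(\varphi_*,a_*,b_*)/|t|$, $t<0$.

\subsection{The Alfv\'en waves}

\begin{lemma}\label{alfven}
There is $\eta>0$ such that $\frac12(1+\eta)\alpha\le\|T[\cos\theta]\|\le\alpha$ for all large $R$. The norm is
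attained.
\end{lemma}

\begin{proof}
We have $\Phi[e^{i\theta}]=\phi(x_3)e^{i\theta}$ with $\phi=\cosh(|k|(x_3+d))/(|k|\sinh(|k|d))$. Its Hessian is
$\mathsf S(x_3)e^{i\theta}$, where
\[
\mathsf S=\begin{pmatrix}-\phi\,k\otimes k&i\phi'k\\ i\phi'k^T&|k|^2\phi\end{pmatrix},\qquad
|\mathsf S|\le2\alpha,\qquad \mathsf S(0)e_3=(ik,\alpha).
\]
Write the first harmonics as $a=\mathrm{Re}(\mathbf a(x_3)e^{ik_1\cdot x'})$ and
$b=\mathrm{Re}(\mathbf b(x_3)e^{-ik_2\cdot x'})$. Then $2\|T[\cos\theta]\|$ is the supremum of
$\mathrm{Re}\int\mathsf S\mathbf b\cdot\bar{\mathbf a}\dd x_3$ over all profiles of unit $L^2$ norm that give solenoidal
fields. The upper bound follows.

Let $\mathbf p$ be the projection of $(ik,\alpha)$ on the plane $\n^\perp$. For $B=I$ we have
$|\mathbf p|^2=\alpha^2+|\bar H^-|^{-2}$, and this changes by $O(1/R)$ in general. Choose $\zeta\in C_c^\infty(-1,0)$ of
unit $L^2$ norm, supported close to $0$. Consider the profiles $\zeta\,\mathbf p/|\mathbf p|$ and $\zeta e_3$. Both $k_1$
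and $-k_2$ equal $R\,\n+O(1)$. Hence each profile can be made solenoidal by adding a multiple of $\n$ of size
$O(1/R)$. The integral is then as close to $|\mathbf p|$ as we wish, uniformly in $d$. This gives the lower bound.

On first harmonics, the maps $a\mapsto a_3$ and $b\mapsto b_3$ are compact, since the divergence constraint gains one
derivative. Modulo a compact operator only the block $-\phi\,k\otimes k$ remains, and its norm is at most $\alpha$. The
essential norm of $T[\cos\theta]$ is thus at most $\alpha/2$, so its norm is attained.
\end{proof}

We put $\beta=1/\|T[\cos\theta]\|$. It lies in $[1/\alpha,2/\alpha]$, hence in a compact subset of $(0,\infty)$ that is
independent of all our parameters.

\subsection{The harmonics of the surface wave}

We extend $\cT$ and $K$ by letting them ignore constants. The next lemma concerns functions of $\theta$ alone. It is
proved in Section \ref{sectech}.

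\begin{lemma}\label{scalar}
Let $C_0>0$, and let $\delta$ be small in terms of $r$, $C_0$ and the planar sheet.
\begin{enumerate}
\item[(i)] There is an even function $\varphi_*=\beta\cos\theta+\psi\in\cA^r$ with $\|\psi\|_{r,1}\le C\delta$ and
$\psi+\delta\,\Pi_{\ge2}\mathcal N(\varphi_*)=0$.
\item[(ii)] Set
\[
\cL\varphi=\cT\varphi_*\,\dth\varphi+\big(\cT\varphi-\cT\varphi(0)\big)\dth\varphi_*+2K(\varphi_*,\varphi).
\]
Let $j\ge1$, and let $\cK=\Pi_{\le1}\cK$ be an operator on $H^r$ of norm at most $C_0$. Then $j+\delta(\cL+\cK)$ is
invertible on $\cA^r$. The same holds within the even or the odd functions, if $\cK$ acts on that class.
\end{enumerate}
\end{lemma}

\subsection{The explosive solution and its linearization}

Write $T_*=T[\varphi_*]$.

\begin{proposition}\label{profile}
Let $\nu$ be small, and then $R$ large.
\begin{enumerate}
\item[(i)] There are first harmonics $a_*,b_*\in\cA^s$, with $L^2$ norms bounded above and below, such that
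$(\varphi_*,a_*,b_*)/|t|$ solves \eqref{ressys} for $t<0$. The corresponding state $U_*$, with $\dot F=0$, satisfies
$\cS U_*=-U_*$.
\item[(ii)] Let $j\ge2$. Let $(h_0,h_1,h_2)\in\cA^r\times\cA^s\times\cA^s$ describe a resonant state without shear on
which $\cS=(-1)^j$. Then the system
\begin{equation}\label{lin}
\begin{cases}
j\varphi+\delta\cL\varphi-\cJ(a,b_*)-\cJ(a_*,b)=h_0\quad\text{modulo constants},\\
ja-T_*b=T[\varphi]b_*+h_1,\\
jb-T_*^*a=T[\varphi]^*a_*+\delta\,\cT\varphi(0)\,\dth b_*+h_2
\end{cases}
\end{equation}
has a unique solution $(\varphi,a,b)$ in the same class.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Step 1.} On first harmonics $T_*=\beta T[\cos\theta]$ has norm one. On the others it has norm $O(\delta)$.
Hence
\[
\mathbf M_j(a,b):=(ja-T_*b,\ jb-T_*^*a)
\]
is invertible on $\cY_1\times\cY_2$ for $j\ge2$, with inverse of norm at most one.

We also need regularity. Let $j\ge1$, let $(a,b)\in L^2$ consist of one harmonic, and assume
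$\mathbf M_j(a,b)\in\cA^s$. We claim that $(a,b)\in\cA^s$. The components $a_3,b_3$ are one derivative smoother than the
horizontal components $a',b'$. Similarly, the horizontal part of a gradient with fixed wave vector is one derivative
smoother than the gradient itself. So the horizontal part of $T_*b$ equals a smooth matrix times $b'$, up to terms that
gain one derivative. This matrix has norm at most $\beta\alpha/2\le(1+\eta)^{-1}$ on the first harmonic, and
$O(\delta)$ on the others. The same is true for $T_*^*$. We can thus solve pointwise for $a',b'$ and gain one
derivative at a time, up to $H^s$. Since $\|\cdot\|_{s-1,l}\le C\|\cdot\|_{s,l-1}$, the same argument bounds each norm
$\|a,b\|_{s,l}$.

\underline{Step 2.} By Lemma \ref{alfven} there are first harmonics with $T_*b_*=a_*$ and $T_*^*a_*=b_*$. Their common
norm $\varrho>0$ is at our disposal. The operator $T_*$ commutes with $\cS$ and with $\dvt$, and
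$\cS\dvt=-\dvt\cS$. We may take $b_*$ to be an eigenvector of $\cS$. After applying $\dvt$ if necessary, we have
$\cS(a_*,b_*)=-(a_*,b_*)$.

The norm of $T[\beta\cos(\theta-\theta_0)]$ is one for every $\theta_0$. So the form \eqref{tril}, evaluated at
$(\beta\cos(\theta-\theta_0),a_*,b_*)$, reaches its maximum $\varrho^2$ at $\theta_0=0$. It follows that
\[
\cJ(a_*,b_*)=\beta'\cos\theta,\qquad\beta'=2|k|^2\varrho^2/(\alpha\beta).
\]
Since $\mathcal N(\varphi_*)$ is even, we can choose $\varrho$ so that
$\beta'\cos\theta=\beta\cos\theta+\delta\,\Pi_1\mathcal N(\varphi_*)$. This proves (i). Moreover
$\beta'=\beta+O(\delta)$, and $\varrho$ is bounded above and below independently of $R$.

\underline{Step 3.} In (ii), $\varphi$ is even for odd $j$ and odd for even $j$. The system commutes with $\cS$. We
eliminate $(a,b)$ by means of $\mathbf M_j^{-1}$. Only $\Pi_1\varphi$ enters $T[\varphi]b_*$ and $T[\varphi]^*a_*$.

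If $\Pi_1\varphi=\beta\cos\theta$, these two terms equal $(a_*,b_*)$. They produce $(a,b)=(a_*,b_*)/(j-1)$, and then
$\cJ(a,b_*)+\cJ(a_*,b)=\frac{2\beta'}{j-1}\cos\theta$.

For the odd case put $a^\sharp=\dvt a_*$ and $b^\sharp=\dth b_*=-\dvt b_*$. We apply $\dvt$ and $\dth$ to the three
identities of Step 2, using that $\dth a_*=0$. This gives
\begin{gather*}
T_*b^\sharp=-a^\sharp,\qquad T_*^*a^\sharp=-b^\sharp,\qquad
T[-\beta\sin\theta]b_*=a^\sharp,\qquad T[-\beta\sin\theta]^*a_*=b^\sharp,\\
\cJ(a^\sharp,b_*)=\cJ(a_*,b^\sharp)=-\beta'\sin\theta .
\end{gather*}
So $\Pi_1\varphi=-\beta\sin\theta$ produces $(a,b)=(a^\sharp,b^\sharp)/(j+1)$, and then
$\cJ(a,b_*)+\cJ(a_*,b)=-\frac{2\beta'}{j+1}\sin\theta$.

The term with $\cT\varphi(0)$ contributes to the first equation a first harmonic of size $C\delta\|\varphi\|_r$. Here
$C$ is independent of $R$ and $j$, because only the $L^2$ norms of $a_*$, $b_*$ and $b^\sharp$ are involved, and these
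equal $\varrho$. After removing the mean, the first equation becomes
\[
(j-m_j\Pi_1)\varphi+\delta(\cL+\cK)\varphi=\tilde h,\qquad
m_j=\frac2{j-1}\ \ (j\text{ odd}),\qquad m_j=\frac2{j+1}\ \ (j\text{ even}).
\]
The function $\tilde h\in\cA^r$ has zero mean, and $\cK=\Pi_{\le1}\cK$ is bounded independently of $R$ and $j$. In both
cases $m_j\le j/3$. We apply $I+\frac{m_j}{j-m_j}\Pi_1$ and obtain an equation covered by Lemma \ref{scalar} (ii). This
determines $\varphi$, and Step 1 gives $a,b\in\cA^s$.
\end{proof}

The parity is essential here. For $j=2$ and even $\varphi$ one would have $m_j=j$, which reflects the invariance of
\eqref{ressys} under time translation.

\section{Approximate solutions of any order}\label{secseries}

Let $\tau=-1/t$, so that $\dt\tau^j=j\tau^{j+1}$. We call $U$ \emph{regular} if $F\in\cA^{r+1}$, $\dot F\in\cA^r$ and
$y,\dth y\in\cA^s$. The coefficient of $\tau^j$ in a series is marked by a superscript $(j)$.

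\begin{proposition}\label{series}
There are formal series $U=\sum_{j\ge1}\tau^jU^{(j)}$ and $G=\sum_{j\ge1}\tau^jG^{(j)}$ that solve \eqref{red} and the
eikonal equation
\begin{equation}\label{eik}
E|_{\theta=0}=0 .
\end{equation}
Each $U^{(j)}$ is regular, each $G^{(j)}$ is a trigonometric polynomial in $\vartheta$, and $U^{(1)}=U_*$.
\end{proposition}

\begin{proof}
We always define $\dot F$ by \eqref{reda}. We write $G^{(j)}=\tilde G^{(j)}+c^{(j+1)}/j$, where $\tilde G^{(j)}$ has zero
mean. Then
\[
(\dt G)^{(j)}=c^{(j)}+(j-1)\tilde G^{(j-1)},\qquad c^{(1)}=0 .
\]
The unknowns of rank $j$ are $F^{(j)},y^{(j)},\tilde G^{(j)},c^{(j)}$. Note that $\dot F^{(j)}$ depends only on lower
ranks.

Suppose that the coefficients of $U$ are regular. By Lemma \ref{conormal}, those of $E$, $\mathcal W$ and $\cR$ lie in
$\cA^r$. Those of both sides of \eqref{redc} lie in $\cA^s$. Indeed, in \eqref{transport} we have
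\[
w\cdot\nabla y=(w\cdot k)\dth y+(w\cdot k_1)\dvt y+w_3\,\dtre y,
\]
and $w_3$ vanishes on $\partial\Omega^\pm$. The only term that could lose a derivative is $E\,\dth^2F$. But
\begin{equation}\label{noloss}
E^{(i)}\dth^2F^{(i')}\in\cA^r\qquad\text{as soon as }E^{(i)}|_{\theta=0}=0 .
\end{equation}

We prove by induction on $j$ that the unknowns of rank at most $j$ can be chosen with three properties. Equations
\eqref{red} and \eqref{eik} hold up to order $j$. The resonant parts of \eqref{wave} and \eqref{redc} hold at order
$j+1$; these do not involve rank $j+1$. The truncated series is invariant under \eqref{rev}, so that
$\cS U^{(i)}=(-1)^iU^{(i)}$. The last property will be automatic, since each problem solved below has a unique solution
and is compatible with \eqref{rev}.

For $j=1$ we take $U^{(1)}=U_*$, and we use Lemma \ref{quad} and Proposition \ref{profile} (i). At any order $j$, the
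function $\tilde G^{(j)}$ enters $E^{(j)}$ only through the term
\begin{equation}\label{Gterm}
-2\,\bar g(k,k_1)\,\dvt\tilde G^{(j)} .
\end{equation}
By \eqref{nonres}, equation \eqref{eik} at order $j$ can therefore be solved for $\tilde G^{(j)}$ provided that
$\langle E^{(j)}\rangle(0)=0$. For $j=1$ this holds because $\cT\varphi_*$ is odd. Now let $j\ge2$, and assume the claim
for $j-1$.

\underline{Step 1: the nonresonant part.} At order $j$, equations \eqref{wave} and \eqref{redc} read
\[
\bar g(\nabla',\nabla')F^{(j)}=h,\qquad\bar Z_{\sigma'}\cdot\nabla y_\sigma^{(j)}=\mathbf h_\sigma .
\]
The right-hand sides are known, and they have no resonant part by the induction hypothesis. We have $h\in\cA^r$ by
\eqref{noloss}, and $\mathbf h_\sigma\in\cA^s$ is solenoidal. Only finitely many modes $e^{ip\vartheta}$ occur. On each of
them the two operators are
\[
2ip\,\bar g(k,k_1)\dth-p^2\bar g(k_1,k_1)\quad(p\ne0),\qquad
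(\bar Z_{\sigma'}\cdot k)\dth+ip\,\bar Z_{\sigma'}\cdot k_1 .
\]
They are of first order in $\theta$, with nonzero leading coefficient. On nonresonant components their inverses are
thus bounded and gain one $\theta$-derivative. The bounds do not depend on $B$, since the coefficients do not. The
inverses commute with $Y$. Moreover each equation expresses $\dth$ of the solution through the solution and the source,
which gives the bounds for powers of $X$ by induction. The nonresonant part of $U^{(j)}$ is therefore regular.

\underline{Step 2: the shears.} At order $j+1$, the remaining unknowns of rank $j$ enter the resonant equations in two
ways. They appear in the linear terms $j\,y^{(j)}$ and $2\gamma j\,\dth F^{(j)}$. They also appear in the quadratic terms,
paired with $U^{(1)}$ or $G^{(1)}$. These first coefficients have no component with wave vector zero, so a shear paired
with them produces no shear. By polarization of Lemma \ref{quad} (iii), neither do the other unknowns. The shear part
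of \eqref{redc} at order $j+1$ thus gives $j$ times the shear of $y^{(j)}$ as a known element of $\cA^s$.

\underline{Step 3: the triad.} Let $(\varphi,a,b)$ describe the rest of the resonant part of $U^{(j)}$, as in
\eqref{scale}. By Lemma \ref{quad} (i),
\[
\langle E^{(j)}\rangle=2\gamma\big(\delta\,\cT\varphi+e-c^{(j)}\big)
\]
with a known function $e\in\cA^r$. We impose
\[
c^{(j)}=\delta\,\cT\varphi(0)+e(0),
\]
so that $\langle E^{(j)}\rangle(0)=0$. Since $F^{(1)}$ depends only on $\theta$, the coefficient $E^{(j)}$ enters the
resonant part of \eqref{wave} at order $j+1$ only through $\langle E^{(j)}\rangle\dth^2F^{(1)}$. The remaining unknowns
enter $\langle\mathcal W^{(j+1)}\rangle$ only through $2\gamma j\varphi/\mu$. We multiply \eqref{wave} by $\mu/(2\gamma)$
and polarize Lemma \ref{quad}. The remaining resonant equations of order $j+1$ then take exactly the form \eqref{lin}, and
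they do not contain $\tilde G^{(j)}$.

The sources $h_1,h_2$ lie in $\cA^s$. The source $h_0$ consists of $-(e-e(0))\dth\varphi_*$, of terms covered by
\eqref{noloss}, and of known parts of $\mathcal W$ and $\cR$. It lies in $\cA^r$ by Lemma \ref{conormal}. By
\eqref{rev}, the sources have parity $(-1)^j$. Proposition \ref{profile} (ii) now gives $(\varphi,a,b)$. As $a$ and $b$
have finitely many harmonics, $U^{(j)}$ is regular. Finally, we solve \eqref{eik} at order $j$ by means of
\eqref{Gterm}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{fixed}}

\subsection{The linear estimate}

We write \eqref{red} as
\[
\dt U+\mathbf L(U)U=\mathbf B(U),
\]
leaving the dependence on $\g(t)$ implicit. Here $\mathbf B$ collects the right-hand sides of \eqref{redb} and
\eqref{redc}. The operator $\mathbf L(V)$ collects the other terms, with $z_\sigma$ and $w_\sigma$ computed from $V$. The
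mean is removed from both sides of \eqref{redb}. Let $n\in\{s-1,s\}$. By Lemma \ref{analytic} and \eqref{bilin}, for
small $V,V'$ and $\g$ we have
\begin{equation}\label{lip}
\begin{aligned}
\|(\mathbf L(V)-\mathbf L(V'))U\|_{\cX^n}&\le C\|V-V'\|_{\cX^n}\|U\|_{\cX^{n+1}},\\
\|\mathbf B(V)-\mathbf B(V')\|_{\cX^n}&\le C\big(\|V\|_{\cX^n}+\|V'\|_{\cX^n}+\|\g\|\big)\|V-V'\|_{\cX^n}.
\end{aligned}
\end{equation}

\begin{lemma}\label{prop}
Assume that $\|V\|_{\cX^s}+\|\dt V\|_{\cX^{s-1}}+\|\g\|+\|\dt\g\|\le M/|t|$ for $t\le-T_0$, with $M/T_0$ small. Then
$\dt+\mathbf L(V)$ has a propagator on $\cX^{s-1}$ and on $\cX^s$. Its norm from time $t'$ to time $t\ge t'$ is at most
$C\,(t'/t)^{CM}$, with $C$ independent of $M$.
\end{lemma}

\begin{proof}
The equations for $(F,\dot F)$ and for the fields $y^\pm_\sigma$ are decoupled. Put
\[
\mathsf u=\tfrac14\sum_{\pm,\sigma}Z^\pm_\sigma,\qquad
\mathsf g(m,m)=\tfrac12\sum_\pm(Z_1^\pm\cdot m)(Z_2^\pm\cdot m)\qquad\text{on }\Gamma .
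\]
By \eqref{hyp}, the equation for $F$ is a strictly hyperbolic wave equation. Its coefficients differ from constants by
$O(M/|t|)$ in $H^{s-1/2}$, and their time derivatives are $O(M/|t|)$ in $L^\infty$. The removal of the mean is a bounded
perturbation of the same size. We evaluate the energy
\[
\int_\Gamma(\dot F+\mathsf u\cdot\nabla^GF)^2+(\mathsf u\cdot\nabla^GF)^2-\mathsf g(\nabla^GF,\nabla^GF)\dd x'
\]
on $\langle D'\rangle^{n-1/2}(F,\dot F)$. It is equivalent to the square of the norm, and it is conserved when the
coefficients are constant. By \eqref{comm}, its logarithmic derivative is $O(M/|t|)$.

For $y$ we use \eqref{transport}, with $\QQ(w\cdot\nabla\PP y)$ in place of $\QQ(w\cdot\nabla y)$. This is transport by a
tangent vector field, plus an operator of norm $O(M/|t|)$ on $H^n$. It can be solved along characteristics, and the
logarithmic derivative of $\|y\|_n$ is $O(M/|t|)$. The solution stays solenoidal, because
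$\dt\QQ y+\QQ(w\cdot\nabla\QQ y)=0$ and the $L^2$ estimate give $\QQ y=0$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

We apply Proposition \ref{series} with $s+1$ in place of $s$. This fixes $\nu$ and $R$. Let $L$ be a large integer, and let
$U^a$ and $G$ be the sums of the two series up to order $L+1$. By Lemma \ref{analytic}, the residual
$\mathbf r=\dt U^a+\mathbf L(U^a)U^a-\mathbf B(U^a)$ satisfies
\[
\|\mathbf r(t)\|_{\cX^s}\le C_L|t|^{-L-2}.
\]
There is a constant $M$, determined by $U^{(1)}$ and $G^{(1)}$ and so \emph{independent of $L$}, such that
\[
\|U^a\|_{\cX^{s+1}}+\|\dt U^a\|_{\cX^s}+\|\g\|+\|\dt\g\|\le(M-2)/|t|\qquad\text{for }t\le-T_0,
\]
provided that $T_0$ is large in terms of $L$.

Consider the set of functions $W$ on $(-\infty,-T_0]$ with
\[
\|W(t)\|_{\cX^s}\le|t|^{-L},\qquad\|\dt W(t)\|_{\cX^{s-1}}\le|t|^{-1}.
\]
It is complete for the norm $\sup_t|t|^L\|W(t)\|_{\cX^{s-1}}$. For $W$ in this set, let $V=U^a+W$. We define $\Theta W$ by
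Duhamel's formula from $-\infty$ for the equation
\[
\big(\dt+\mathbf L(V)\big)\Theta W=-\big(\mathbf L(V)-\mathbf L(U^a)\big)U^a+\mathbf B(V)-\mathbf B(U^a)-\mathbf r .
\]
For $L>CM$ and $T_0\ge C_L$, Lemma \ref{prop} and \eqref{lip} give
\[
\|\Theta W(t)\|_{\cX^s}\le CM\int_{-\infty}^t(t'/t)^{CM}|t'|^{-L-1}\dd t'=\frac{CM}{L-CM}\,|t|^{-L}.
\]
We fix $L\ge2$ so large that the last fraction is at most $1/2$, and then we take $T_0$ large. The equation gives
$\|\dt\Theta W\|_{\cX^{s-1}}\le C|t|^{-L}\le|t|^{-1}$, so $\Theta$ preserves the set. For two elements $W,W'$ we have
\[
\big(\dt+\mathbf L(V)\big)(\Theta W-\Theta W')
=-\big(\mathbf L(V)-\mathbf L(V')\big)(U^a+\Theta W')+\mathbf B(V)-\mathbf B(V').
\]
The same computation in $\cX^{s-1}$ shows that $\Theta$ is a contraction.

The fixed point gives a solution $U=U^a+W\in C(\cX^s)\cap C^1(\cX^{s-1})$ of \eqref{red}. By Lemma \ref{equiv} it defines
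an $H^s$ solution of \eqref{els}. We have $U=\tau U_*+O(\tau^2)$ in $\cX^s$, which gives the upper bound. The lower bounds
on $f$ and $\nabla'f$ hold for large $T_0$, because $\Pi_1\varphi_*=\beta\cos\theta$. Finally,
$(H-\bar H)\circ\Psi=\frac12(z_1-z_2)$. To first order, its component with wave vectors $\pm k_1$ in $\Omega^-$ is
$\tau\sqrt{\gamma\kappa_1}\,a_*/\mu$. This gives the last bound. \qed

\subsection{Scaling}

Fix a lattice $\Lambda$, and let $\Lambda^*$ be the set of vectors $m$ with $m\cdot\Lambda\subset2\pi\Z$. Let $k,k_1$ denote
the vectors for $B=I$. For every large $d$ we choose $m,m_1\in\Lambda^*$ with $|m-dk|+|m_1-dk_1|\le C$. We define $B_d$ by
\[
B_d^Tm=dk,\qquad B_d^Tm_1=dk_1 .
\]
Then $|B_d-I|\le C/d$. The transformation
\[
(u,H,q)(t,x)\mapsto(u,H,q)(d\,t,d\,x),\qquad f(t,x')\mapsto d^{-1}f(d\,t,d\,x')
\]
takes the solutions of Proposition \ref{key} to solutions with walls at $x_3=\pm1$. A Galilean transformation brings us
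back to the original frame and does not change any of the distances.

Take first $B=I$. The rescaled solution has wave vectors in $\Z dk+\Z dk_1\subset B_d^T\Lambda^*$, so it is periodic with
respect to $B_d^{-1}\Lambda$. It satisfies \eqref{ancient}. These lattices tend to $\Lambda$ as $d\to\infty$, which proves
Theorem \ref{main} (ii).

Take next $B=B_d$. The rescaled solution has wave vectors in $\Z m+\Z m_1$, so it lives on $\T_\Lambda$. It satisfies
\eqref{ancient} with respect to the sheet $(B_d\bar u^\pm,B_d\bar H^\pm)$, which is within $C/d$ of the given one. This
proves Theorem \ref{fixed} (ii). At a sufficiently negative time, its distance $\cD_s$ to the given sheet is at most
$C_1/d$. At time $-T_0/d$ it satisfies
\[
\|\nabla'f\|_{L^2}\ge\frac1{CT_0},\qquad\cD_0\ge\frac{d^{-1/2}}{CT_0}-\frac Cd .
\]
All these constants are independent of $d$. The choice $d=C_1/\eps$ proves Theorem \ref{fixed} (i). The last assertion of
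that theorem follows from (ii) and Theorem \ref{main} (i), since the sheets with $\lambda_*=1$ are limits of sheets with
$\lambda_*>1$. \qed

\section{Proof of Lemmas \ref{conormal} and \ref{scalar}}\label{sectech}

\subsection{Proof of Lemma \ref{conormal}}

Property \eqref{tame} is stable under composition. By the proofs of \eqref{bilin} and of Lemma \ref{analytic}, the maps in
(i) are finite sums of compositions of three kinds of operations. The same is true of $\cT$.

The first kind consists of derivatives, traces, reflection, removal of the mean, and products, including the weighted
product \eqref{weight}. These are tame by Leibniz' rule. Indeed $X$ and $Y$ are tangent to $\partial\Omega^\pm$, they
annihilate $\g$, and they preserve the vanishing of a function on $\Gamma$.

The second kind consists of the liftings. Consider symbols $\mathsf m(x_3,\xi)$ supported in
$|x_3|\langle\xi\rangle\le C$, with $|\dtre^i\partial_\xi^\iota\mathsf m|\le C\langle\xi\rangle^{n+i-|\iota|}$. The liftings
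$\mathcal E$ and $x_3\mathcal E$ are of this type, with $n=0$ and $n=-1$. By Plancherel's theorem, $\mathsf m(x_3,D')$ maps
$H^{r+n-1/2}(\Gamma)$ to $H^r(\Omega^\pm)$. The class is stable under $Y$. The commutator with $X$ is $e^{i\theta}$ times the
operator with symbol $i(\e\cdot\xi)(\mathsf m(\xi)-\mathsf m(\xi+k))$, which is in the same class. This gives
\eqref{tame}.

The third kind consists of the solution operators of elliptic boundary problems $\mathsf Pv=h$ with constant coefficients.
These are the div-curl systems \eqref{divcurl}, which include the Neumann and transmission problems for a gradient, and the
Dirichlet problem in a strip of unit width. We have $\mathsf P\cZ v=\cZ h+[\mathsf P,\cZ]v$. The commutator involves at most
$l-1$ of the vector fields, followed by an operator of the same order as $\mathsf P$. Also
$\|\cZ v\|_{r-1}\le C\|v\|_{r,l-1}$. Elliptic regularity gives
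\[
\|\cZ v\|_r\le C\|\cZ h\|+C_l\|v\|_{r,l-1},
\]
and \eqref{tame} follows by induction on $l$.

All these maps commute with horizontal translations, so they preserve trigonometric polynomials in $\vartheta$. This proves
(i).

For (ii), let $g_0=g$ and $g_{i+1}=Xg_i-\rho'g_i$. Then
\begin{equation}\label{leib}
X^l(g\,\dth h)=\sum_{i=0}^l\binom li\,g_i\,\dth X^{l-i}h .
\end{equation}
Each $g_i$ vanishes for $\theta=0$, and \eqref{weight} gives $\|g_i\,\dth h\|_r\le C\|g_i\|_r\|h\|_{r,1}$. The field $Y$
commutes with $\dth$. This proves the first claim. The second is proved in the same way, with $\chi,\dtre,Y$ in place of
$\rho,\dth,X$. \qed

\subsection{Proof of Lemma \ref{scalar}}

\underline{Step 1: a transport equation.} Let $\eta_1>0$ be small in terms of $r$. We call $v\in\cA^r$ \emph{admissible} if it
is real and odd, and if $\|v+v_0\sin\theta\|_{r,1}\le\eta_1v_0$ for some number $v_0\in(0,\eta_1]$. In that case
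\begin{equation}\label{sign}
\mathrm{Re}\,(v'-v\rho'/\rho)=v'-\tfrac12v\cot(\theta/2)\ge0 .
\end{equation}
Indeed, for $v=-v_0\sin\theta$ this expression equals $v_0\sin^2(\theta/2)$. For any odd $v$ it is an even function that
vanishes at $0$, and its modulus is at most $C\|v\|_{C^3}\sin^2(\theta/2)$.

Let $v$ be admissible, $j\ge1$ and $h\in\cA^r$. We claim that the equation $j\psi+v\,\dth\psi=h$ has a unique solution in
$\cA^r$, and that
\begin{gather}
\|\psi\|_{r-1}\le2\|h\|_{r-1},\qquad\|\psi\|_{r,1}\le2\|h\|_{r,1},\label{t1}\\
\|X^l\psi\|_r\le2\|X^lh\|_r+C\|X^lv\|_r\|h\|_{r,1}+C_l(\|v\|_{r,l-1})\,\|h\|_{r,l-1}\qquad(l\ge2),\label{t2}
\end{gather}
where $C$ does not depend on $l$.

Assume first that $v$ and $h$ are smooth. We solve $\partial_\varsigma\psi+j\psi+v\,\dth\psi=h$ in an auxiliary time
$\varsigma\ge0$, with zero initial value. The solution is smooth. By \eqref{comm}, the operator $j+v\,\dth$ damps the $H^{r-1}$
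and $H^r$ norms at a rate of at least $1-C\eta_1$. Put $\psi_l=X^l\psi$, and let $g_i$ be as in \eqref{leib} for $g=v$. Then
\[
(\partial_\varsigma+j+v\,\dth)\psi_l+l\,g_1\,\dth\psi_{l-1}=X^lh-\sum_{i=2}^l\binom li\,g_i\,\dth\psi_{l-i}.
\]
For $l=1$ we use $\|g_1\dth\psi\|_r\le C\eta_1\|\psi\|_{r,1}$. This gives \eqref{t1}, uniformly in $\varsigma$.

For $l\ge2$, the $H^r$ norm of the sum is at most
\[
C\|X^lv\|_r\|\psi\|_{r,1}+C_l\|v\|_{r,l-1}\|\psi\|_{r,l-1}.
\]
The term with the large factor $l$ has a good sign. Indeed, by \eqref{comm},
\[
\langle D\rangle^r(g_1\dth\psi_{l-1})=(g_1/\rho)\,\langle D\rangle^r\psi_l+O_{L^2}\big(\|v\|_{r,1}\|\psi_{l-1}\|_r\big),
\]
and $\mathrm{Re}\,(g_1/\rho)\ge0$ by \eqref{sign}. The energy estimate and an induction on $l$ give \eqref{t2}, uniformly in
$\varsigma$. As $\varsigma\to\infty$, $\psi$ converges in $L^2$ to a steady solution with the same bounds. For general $v$ and
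$h$ we mollify with an even kernel. By Friedrichs' lemma the mollifications converge in each norm $\|\cdot\|_{r,l}$, so the
bounds pass to the limit. Uniqueness follows from the $L^2$ estimate.

\underline{Step 2: proof of (i).} Start from $\psi^0=0$. Put $\varphi^n=\beta\cos\theta+\psi^n$ and $v^n=\delta\,\cT\varphi^n$,
and define $\psi^{n+1}$ by
\[
\psi^{n+1}+v^n\dth\psi^{n+1}=\Pi_{\le1}(v^n\dth\psi^n)
+\Pi_{\ge2}\big(\beta v^n\sin\theta-\delta K(\varphi^n,\varphi^n)\big).
\]
If $\|\psi^n\|_{r,1}\le1$, the right-hand side is $O(\delta)$ in the norm $\|\cdot\|_{r,1}$. By \eqref{t1} and induction,
$\psi^n$ is even, $\|\psi^n\|_{r,1}\le C\delta$, and $v^n=-\delta\alpha\beta\sin\theta+O(\delta^2)$ is admissible. The first
bound in \eqref{t1} gives
\[
\|\psi^{n+1}-\psi^n\|_{r-1}\le C\delta\|\psi^n-\psi^{n-1}\|_{r-1},
\]
so the sequence converges. Suppose that it is bounded in the norm $\|\cdot\|_{r,l-1}$. Since $\cT$ and $K$ are tame,
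\eqref{t2} gives
\[
\|X^l\psi^{n+1}\|_r\le C\delta\,\|X^l\psi^n\|_r+C_l,
\]
with $C$ independent of $l$. For $C\delta\le1/2$ the sequence is therefore bounded in every norm $\|\cdot\|_{r,l}$. Its limit
solves $\psi+\delta\,\Pi_{\ge2}\mathcal N(\varphi_*)=0$.

\underline{Step 3: proof of (ii).} Write $\delta(\cL+\cK)=v\,\dth+\delta\cL'$, where $v=\delta\,\cT\varphi_*$ is admissible. The
factor $\cT\varphi-\cT\varphi(0)$ vanishes at $\theta=0$. Hence \eqref{leib}, the bounds on $\varphi_*$ and the tameness of $\cT$
and $K$ give
\[
\|\cL'\varphi\|_{r,1}\le C\|\varphi\|_{r,1},\qquad\|X^l\cL'\varphi\|_r\le C\|X^l\varphi\|_r+C_l\|\varphi\|_{r,l-1},
\]
with $C$ independent of $l$. By \eqref{t1}, the map $\varphi\mapsto(j+v\,\dth)^{-1}(h-\delta\cL'\varphi)$ is a contraction for the
norm $\|\cdot\|_{r,1}$. By \eqref{t2} its iterates are bounded in every norm $\|\cdot\|_{r,l}$, as in Step 2. Finally, $v\,\dth$
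and $\cL$ preserve parity. \qed

\end{document}
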